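# Rooted trees as polynomial generators for the ring of quasisymmetric functions over the integers

Claude

*Autonomous unpublished manuscript*

**Abstract**. Hazewinkel [8] showed that the plethysms $e_n(\alpha)$, with $\alpha$ an elementary Lyndon word, freely generate the ring *QSymm* over the integers. In this note the plethysms are dispensed with: *QSymm* is freely generated over $\mathbf Z$ by the $P$-partition generating functions of an explicit family of ordinary rooted trees. These generators are nonnegative in the fundamental basis, they include the elementary symmetric functions, and their products form a basis of forests. The proof is elementary and does not presuppose that *QSymm* is free. The strong Ditters conjecture, which proposes certain single monomial quasisymmetric functions as generators, is shown to fail in weight 9. Finally, the generators can be modified so that all those of weight $\geq 2N$ vanish in $N$ variables, and this bound is optimal.

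**MSCS**: 05E05, 16T30, 14L05

**Key words and phrases**: quasisymmetric function, Ditters conjecture, rooted tree, $P$-partition, Hall set, Lazard elimination.

**Arbres enracinés et générateurs des fonctions quasisymétriques sur les entiers.**

**Résumé.** Nous construisons une famille d'arbres enracinés dont les séries de $P$-partitions engendrent librement *QSymm* sur $\mathbf Z$. La conjecture forte de Ditters est fausse en poids 9. En $N$ variables, la borne optimale pour le poids des générateurs est $2N-1$.

## 0. Introduction.

That *QSymm* is a polynomial ring over $\mathbf Z$ was proved in [7]; for other proofs and extensions see [1, 6, 11]. The explicit generators in use are those of [8]:

$$e_n(\alpha)=\lambda^n(\alpha),\qquad n\ge1,\quad \alpha\ \text{a Lyndon word whose entries have gcd } 1. \tag{0.1}$$

They lack several virtues of the generators $e_n$ of *Symm*. For $n\geq2$ they are defined through a plethysm rather than as generating functions of posets. Already $[1,2]$ has a negative coefficient in the fundamental basis. Infinitely many of them are nonzero in two variables.

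Theorem 2.3, the main result, removes the first two defects. Theorem 4.1 removes the third, for a modified set. The simplest answer ever proposed is the strong Ditters conjecture [3, 4], and theorem 3.1 disproves it.

The construction rests on the formula

$$(y+u)^n-y^n=u^n+\sum_{0<j<n}\binom nj u^jy^{n-j}. \tag{0.2}$$

The classical theory of Hall bases uses the term $nuy^{n-1}$, and so acquires denominators. Here the term $u^n$ is used instead.

## 1. Differences and Hall trees.

As in [8], a composition and its monomial quasisymmetric function are both written

$$[a_1,\dots,a_m]=\sum_{i_1<\dots<i_m}x_{i_1}^{a_1}\cdots x_{i_m}^{a_m}. \tag{1.1}$$

Let $I$ be the ideal spanned by the nonempty compositions. Let $t$ be one more variable, of weight 1, placed after all the $x_i$. Appending $t$ to the variables is a ring homomorphism $\sigma: QSymm\to QSymm[t]$, given by

$$\sigma[a_1,\dots,a_m]=[a_1,\dots,a_m]+[a_1,\dots,a_{m-1}]\,t^{a_m}. \tag{1.2}$$

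Put $\delta=\sigma-\mathrm{id}$.

1.3. *Lemma.* The map $\delta:I\to t\,QSymm[t]$ is a weight preserving bijection. Its inverse is
$$\Sigma(t^af)=\sum_i x_i^a\,f(x_1,\dots,x_{i-1}).$$

Indeed, by (1.2) it takes a basis to a basis.

A *weighted tree* is a finite, non-planar rooted tree with a positive integer $w(v)$ attached to each vertex $v$. Its weight is the sum of the $w(v)$. If all $w(v)=1$ it is called *ordinary*. Put

$$\Gamma(T)=\sum_c\ \prod_v x_{c(v)}^{w(v)}, \tag{1.4}$$

where $c$ runs over the maps from the vertices to $\{1,2,\dots\}$ with $c(\text{child})<c(\text{parent})$. The unbranched trees give the functions (1.1). For an ordinary tree, $\Gamma(T)$ is the generating function of strict $P$-partitions.

Fix any total order on the weighted trees in which smaller weight comes first. For instance, compare the weight, then the weight of the root, then, lexicographically, the sorted lists of branches. The least tree is $\bullet$, a single vertex of weight 1. Write

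$$T=(a;\,T_1^{m_1},\dots,T_r^{m_r}),\qquad T_1<\dots<T_r,\quad m_i\geq 1,\quad r\ge 0, \tag{1.5}$$

if the root has weight $a$ and carries $m_i$ copies of the branch $T_i$. Summing first over the value of $c$ at the root gives

$$\delta\,\Gamma(T)=t^a\,\Gamma(T_1)^{m_1}\cdots\Gamma(T_r)^{m_r}. \tag{1.6}$$

The *multiples* of $T$ are the trees $(na;T_1^{nm_1},\dots,T_r^{nm_r})$, $n\geq1$. Let $g(T)=\gcd(a,m_1,\dots,m_r)$, and let $T_{red}$ be obtained by dividing $a$ and the $m_i$ by $g(T)$. Call $T$ *elementary* if $g(T)=1$. The *truncations* of $T$ are

$$T^{(j)}=(a;T_1^{m_1},\dots,T_j^{m_j}),\qquad 0\le j\le r.$$

1.7. *Definition.* The tree (1.5) is a *Hall tree* if, for $j=1,\dots,r$, the branch $T_j$ is an elementary Hall tree and
$$T_j\le (T^{(j-1)})_{red}.$$
The set of elementary Hall trees is denoted *eHALL*.

Every single vertex is a Hall tree. Passing to a multiple does not change the reduced truncations, so $T$ is Hall if and only if $T_{red}$ is.

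With $L=(1;\bullet)$, the elementary Hall trees of weight at most 5 are as follows.

| weight | trees |
|---|---|
| 1 | $\bullet$ |
| 2 | $L$ |
| 3 | $(2;\bullet),\ (1;\bullet^2)$ |
| 4 | $(3;\bullet),\ (1;\bullet^3),\ (1;\bullet,L)$ |
| 5 | $(4;\bullet),\ (3;\bullet^2),\ (2;\bullet^3),\ (1;\bullet^4),\ (2;\bullet,L),\ (1;\bullet^2,L)$ |

List *eHALL* as $H_1<H_2<\cdots$. For each $H\in eHALL$ take an indeterminate $y_H$ of the same weight, and put $y_k=y_{H_k}$. Let
$$R=\mathbf Z[y_1,y_2,\dots],\qquad R_k=\mathbf Z[y_1,\dots,y_k].$$
A superscript $+$ denotes the polynomials without constant term.

A tree (1.5) with branches in *eHALL* is encoded by the monomial
$$u_T=t^a\,y_{T_1}^{m_1}\cdots y_{T_r}^{m_r}.$$
The multiples of $T$ correspond to the powers of $u_T$. Put $u_k=u_{H_k}$. Branches have smaller weight than the tree, so $u_k\in tR_{k-1}[t]$. Imitating (1.6), define a ring homomorphism and a difference operator by

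$$\sigma:R\to R[t],\quad y_k\mapsto y_k+u_k,\qquad \delta=\sigma-\mathrm{id}. \tag{1.8}$$

Let $B_k$ be the set of monomials $u_T$ such that $T$ is a Hall tree, all its branches are among $H_1,\dots,H_k$, and $T_{red}$ is not among $H_1,\dots,H_k$. Thus $B_0=\{t,t^2,t^3,\dots\}$.

1.9. *Lemma.* For $k\ge1$ there is a disjoint union
$$\{v\,y_k^m:\ v\in B_{k-1},\ m\ge0\}=B_k\ \sqcup\ \{u_k^n:\ n\ge1\}.$$

Proof. The set $B_{k-1}$ encodes the Hall trees with all branches $<H_k$ and with $T_{red}\ge H_k$. Those with $T_{red}=H_k$ give exactly the powers of $u_k$. The others give exactly the elements of $B_k$ that do not involve $y_k$. This accounts for $m=0$.

Now let $T$ have largest branch $H_k$, with multiplicity $m\ge1$, and let $T'$ be $T$ with these $m$ branches removed. By 1.7, $T$ is Hall if and only if $T'$ is Hall and $T'_{red}\ge H_k$, that is, if and only if $u_{T'}\in B_{k-1}$. The condition $T_{red}>H_k$ is automatic, because $H_k$ is a branch of $T_{red}$. So the monomials with $m\geq 1$ are exactly the elements of $B_k$ that involve $y_k$. ∎

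1.10. *Lemma.* For every $k\geq0$ the map
$$\Phi_k:\ R_k^+\oplus\mathbf ZB_k\longrightarrow tR_k[t],\qquad (f,b)\mapsto\delta f+b,$$
is bijective.

Proof. For $k=0$ this is clear. Let $k\ge1$ and write $y=y_k$, $u=u_k$. For $f\in R_{k-1}^+$,
$$\delta(fy^m)=\sigma(f)(y+u)^m-fy^m=\delta(f)\,y^m+(\text{terms of lower degree in }y).$$
Hence the map
$$R_{k-1}^+[y]\oplus(\mathbf ZB_{k-1})[y]\longrightarrow tR_k[t],\qquad (f,b)\mapsto\delta f+b, \tag{1.11}$$
is block triangular for the degree in $y$, and every diagonal block is $\Phi_{k-1}$. So (1.11) is bijective.

By lemma 1.9, the $u^n$ together with $B_k$ form a basis of $(\mathbf ZB_{k-1})[y]$, and $u^jy^{n-j}\in B_k$ for $0<j<n$. Since $\delta(y^n)$ is given by (0.2), the $\delta(y^n)$, $n\geq1$, together with $B_k$ also form a basis. In other words,
$$y\mathbf Z[y]\oplus\mathbf ZB_k\longrightarrow(\mathbf ZB_{k-1})[y],\qquad (f,b)\mapsto \delta f+b,$$
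is bijective. Substitute this in (1.11) and use $R_k^+=R_{k-1}^+[y]\oplus y\mathbf Z[y]$. ∎

## 2. Tree generators for *QSymm*.

2.1. *Theorem.* The $\Gamma(H)$, $H\in eHALL$, are free polynomial generators of *QSymm* over $\mathbf Z$.

Proof. Given $n$, choose $k$ so that $H_1,\dots,H_k$ include all elementary Hall trees of weight $\le n$. Then $B_k$ has no elements of weight $\le n$, and $R_k$ agrees with $R$ up to weight $n$. By lemma 1.10, therefore, $\delta:R^+\to tR[t]$ is bijective.

Let $\gamma:R[t]\to QSymm[t]$ be the ring homomorphism with $y_H\mapsto\Gamma(H)$ and $t\mapsto t$. By (1.6) and (1.8) we have $\sigma\gamma=\gamma\sigma$ on the generators of $R$. Hence $\delta\gamma=\gamma\delta$ on all of $R$.

Suppose $\gamma:R\to QSymm$ is bijective in weights $<n$; in weight 0 it is. Then $\gamma:tR[t]\to t\,QSymm[t]$ is bijective in weight $n$. Both maps $\delta$ are bijective in weight $n$, so $\gamma:R\to QSymm$ is bijective in weight $n$ as well. ∎

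From now on $R$ is identified with *QSymm* by means of $\gamma$. The next step removes the weights.

For a weighted tree $T$, let $\hat T$ be the ordinary tree obtained by stretching each vertex of weight $a$ into a path of $a$ vertices. The branches are attached at the end of the path farthest from the root. With $Jf=\Sigma(tf)$, formula (1.6) gives

$$\Gamma(\hat T)=J^a\big(\Gamma(\hat T_1)^{m_1}\cdots\Gamma(\hat T_r)^{m_r}\big). \tag{2.2}$$

2.3. *Theorem.* The generating functions $\Gamma(\hat H)$, $H\in eHALL$, of the ordinary rooted trees $\hat H$ are free polynomial generators of *QSymm* over $\mathbf Z$.

Proof. Put $s=y_\bullet=e_1$, so that $\sigma s=s+t$. Let $K=\mathbf Z[y_H:H\ne\bullet]$, so that $R=K[s]$.

Give $R[t]$ a second grading, the *leaf degree*: $t$ has degree 0, and $y_H$ has degree the number of childless vertices of $H$. Let $R^{\ge d}$ be the span of the monomials in $R$ of leaf degree at least $d$.

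If $H\neq\bullet$ is elementary Hall, it has at least one branch, and definition 1.7 with $j=1$ says that its least branch is $\bullet$. So $u_H$ is divisible by $st$. Also $u_H$ has the same leaf degree as $y_H$. It follows that $\delta$ maps $K^+$ into $stR[t]$ and preserves the leaf degree there.

This map is onto. For let $v\in stR[t]$, and write $\Sigma v=\sum_m s^m\kappa_m$ with $\kappa_m\in K$. Then
$$v=\sum_m\big((s+t)^m\sigma\kappa_m-s^m\kappa_m\big).$$
Setting $s=0$ gives $0=\sum_{m\ge1}t^m\kappa_m$. So $\kappa_m=0$ for $m\ge1$, and $\Sigma v\in K^+$. Thus $\Sigma:stR[t]\to K^+$ is a bijection preserving the leaf degree.

Let $v\in stR[t]$ be homogeneous of leaf degree $d$, and put $\kappa=\Sigma v$. Applying $\Sigma$ to $\delta(s\kappa)=t\kappa+sv+tv$ gives

$$J\Sigma v=s\kappa-\Sigma(sv)-\Sigma(tv)\equiv-\Sigma(tv)\pmod{R^{\ge d+1}}. \tag{2.4}$$

So $J$ does not lower the leaf degree on $K^+$. It preserves the leaf degree on $sR$, and $J1=s$. Hence $J$ maps every $R^{\ge d}$ into itself.

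We now show, by induction on the weight, that for $H\in eHALL$ with $d$ leaves

$$\Gamma(\hat H)\equiv\pm y_H\pmod{R^{\ge d+1}}. \tag{2.5}$$

For $H=\bullet$ there is nothing to prove. Otherwise $u_H=t^aF$, where $F\in sR$ is a monomial of leaf degree $d$. By the induction hypothesis, the product inside (2.2) is congruent to $\pm F$ modulo $R^{\geq d+1}$. Now $JF=\Sigma(tF)$, and $a-1$ applications of (2.4) give
$$J^aF\equiv(-1)^{a-1}\Sigma(t^aF)=(-1)^{a-1}y_H.$$
This proves (2.5).

The endomorphism $y_H\mapsto\Gamma(\hat H)$ of $R$ preserves weights. By (2.5) it takes each monomial to plus or minus itself, plus terms of higher leaf degree. There are finitely many monomials of each weight, so it is an automorphism. ∎

Up to weight 4 the generators are

$$[1];\qquad [1,1];\qquad [1,1,1],\quad [2,1]+2[1,1,1];$$
$$[1,1,1,1],\quad [2,1,1]+[1,2,1]+3[1,1,1,1],\quad [3,1]+3[2,1,1]+3[1,2,1]+6[1,1,1,1].$$

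2.6. *Corollary.*

(i) The generating functions of the forests whose components are among the $\hat H$ form a $\mathbf Z$-basis of *QSymm*. This basis is closed under multiplication, and its elements are nonnegative in the fundamental basis.

(ii) The $e_n$ are among the generators. So *QSymm* is a polynomial ring over *Symm* on the $\Gamma(\hat H)$ for which $\hat H$ has at least two leaves.

Proof. A product of tree functions is the function of the disjoint union. The $P$-partition function of a poset is a sum of fundamental functions, one for each linear extension ([5], section 5.2). The Hall trees with one leaf in *eHALL* are $\bullet$ and the $(n-1;\bullet)$, which stretch to the paths, and the path with $n$ vertices gives $e_n$. ∎

2.7. *Remark.* The proof of theorem 2.1 uses only one property of the ring $t\mathbf Z[t]$: it has a homogeneous basis that is a disjoint union of sequences $b,b^2,b^3,\dots$. It therefore applies to the quasi-shuffle algebra of any positively graded commutative ring of finite type with such a basis, for instance the augmentation ideal of a polynomial ring in several variables. The vertices then carry basis elements $b^a$ in place of weights $a$.

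## 3. The strong Ditters conjecture.

Let *ESL* be the set of concatenation powers $\alpha^{*n}$, $n\geq1$, of elementary Lyndon words. These are the leading terms of the generators (0.1). The strong Ditters conjecture asserts that *ESL* freely generates *QSymm* over $\mathbf Z$. It was claimed in [3] with a faulty proof, and is recorded as open in [4].

3.1. *Theorem.* The function $[3,6]$ is not a polynomial with integer coefficients in the elements of *ESL*.

Proof. By the theorem of [8], the weight 9 part of $I/I^2$ has as a basis the elementary Lyndon words of weight 9, together with $e_3([1,2])$ and $e_9$. Newton's formulas give $[3,6]\equiv3e_3([1,2])$ and $[9]\equiv9e_9$ modulo $I^2$. The words $[3,6]$ and $[9]$ are the only non-elementary Lyndon words of weight 9.

So there is a rational linear form $\varphi$ on the weight 9 part of *QSymm* with $\varphi[3,6]=1$ that vanishes on $I^2$, on $e_9$, and on all other Lyndon words. The only element of *ESL* of weight 9 on which $\varphi$ can be nonzero is $[1,2,1,2,1,2]$.

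In the table commas are omitted. The middle column is the overlapping shuffle expansion of the product on the left, with all Lyndon words other than $[36]$ deleted. So $\varphi$ vanishes on it. This determines $\varphi$ on its first word from earlier lines, and that value is in the last column.

| product | remaining terms | $\varphi$ |
|---|---|---|
| [2]·[7] | [72] | 0 |
| [4]·[5] | [54] | 0 |
| [3]·[6] | [63] + [36] | −1 |
| [2]·[25] | [252] | 0 |
| [5]·[22] | [522] + [252] + [72] | 0 |
| [4]·[14] | [414] + [54] | 0 |
| [6]·[12] | [612] + [72] | 0 |
| [2]·[16] | [216] + [36] | −1 |
| [3]·[24] | [324] + [54] | 0 |
| [4]·[23] | [423] + [63] | 1 |
| [2]·[34] | [342] + [324] + [54] + [36] | −1 |
| [2]·[43] | [432] + [423] + [63] | 0 |
| [2]·[223] | [2232] + [423] | −1 |
| [2]·[232] | 2[2322] + 2[2232] + [432] + [252] | 1 |
| [2]·[322] | 3[3222] + [2322] + [522] + [342] + [324] | 0 |
| [2]·[124] | [2124] + [324] | 0 |
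| [2]·[142] | [2142] + [342] | 1 |
| [2]·[214] | 2[2214] + [2124] + [2142] + [414] + [216] | 0 |
| [12]·[24] | [2412] + [2142] + [2124] + [252] + [216] + [324] + [342] + [36] | 0 |
| [4]·[122] | [4122] + [522] | 0 |
| [4]·[212] | [4212] + [2412] + [2142] + [2124] + [612] + [252] + [216] | 0 |
| [2]·[1222] | [21222] + [3222] | 0 |
| [2]·[2122] | 2[22122] + 3[21222] + [4122] + [2322] + [2142] + [2124] | −1 |
| [2]·[2212] | 3[22212] + 2[22122] + [4212] + [2412] + [2232] + [2214] | 1 |
| [13]·[122] | [13122] + [2322] + [2232] + [252] | 0 |
| [12]·[132] | [13212] + 2[13122] + 2[2322] + [2232] + [252] | −1 |
| [12]·[114] | [12114] + [2214] + [2124] + [2142] + [216] | 0 |
| [12]·[1122] | [121122] + [22122] + 3[21222] + [13122] + [2322] + [2142] + [2124] | −1 |
| [12]·[1212] | 3[121212] + 4[121122] + 2[22212] + 2[22122] + 2[13212] + 2[13122] + 2[12114] + [2412] + [2232] + [2214] | 7/3 |

Thus $\varphi$ takes values in $\frac73\mathbf Z$ on the weight 9 part of the subring generated by *ESL*, whereas $\varphi[3,6]=1$. ∎

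3.2. *Remark.* Theorem 3.1 concerns the set *ESL* only. I have not been able to decide whether some other subset of the monomial basis, or of the fundamental basis, freely generates *QSymm* over $\mathbf Z$.

## 4. Finitely many variables.

For $S\subset\{1,\dots,n-1\}$, the fundamental function $F_S$ of weight $n$ is the sum of the $x_{i_1}\cdots x_{i_n}$ with $i_1\le\dots\le i_n$ and $i_j<i_{j+1}$ for $j\in S$. Put
$$S'=\{j:1\le j\le n-1,\ n-j\notin S\},$$
so that $\#S'=n-1-\#S$. The antipode takes $F_S$ to $(-1)^nF_{S'}$ ([5], section 5.2). Define a linear map $\rho$ on $I$ by
$$\rho F_S=\begin{cases}F_S&\text{if } 2\,\#S\ge n-1,\\ (-1)^{n-1}F_{S'}&\text{otherwise.}\end{cases}$$

4.1. *Theorem.* The $\rho\,\Gamma(\hat H)$, $H\in eHALL$, freely generate *QSymm* over $\mathbf Z$. For every $N\geq1$, those of weight $\ge2N$ vanish in $N$ variables. Consequently the ring of quasisymmetric polynomials in $N$ variables is generated in weights $\le 2N-1$. It is not generated in weights $\le2N-2$.

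Proof. The antipode of a connected graded Hopf algebra induces $-1$ on $I/I^2$. So $\rho f\equiv f$ modulo $I^2$. The weight preserving ring endomorphism $\Gamma(\hat H)\mapsto\rho\Gamma(\hat H)$ is therefore surjective, and hence bijective by comparing ranks. (The same holds starting from any homogeneous free generators.)

In weight $n\ge2N$, the image of $\rho$ involves only $F_S$ with $\#S\ge N$. These vanish in $N$ variables.

For the last assertion, use the dual Hopf algebra $NSymm=\mathbf Z\langle Z_1,Z_2,\dots\rangle$. Its comultiplication is $\mu(Z_n)=\sum_{i+j=n}Z_i\otimes Z_j$, with $Z_0=1$, and its monomials are dual to the compositions. Let $\partial$ be the derivation with
$$\partial Z_j=Z_1Z_{j+1}-Z_{j+1}Z_1,$$
a formula that also holds for $j=0$. Since $Z_1$ is primitive,
$$\mu(\partial Z_n)=\sum_{i+j=n}(\partial Z_i\otimes Z_j+Z_i\otimes\partial Z_j).$$
So $\mu\partial=(\partial\otimes1+1\otimes\partial)\mu$, and $\partial$ takes primitives to primitives.

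Hence $P=\partial^{N-1}Z_1$ is primitive. It has weight $2N-1$, and all its monomials have length $N$. As a linear form on *QSymm*, it vanishes on $I^2$ and on all compositions of length $>N$. The latter span the kernel of restriction to $N$ variables.

The ideal $(Z_3,Z_4,\dots)$ is stable under $\partial$ and contains $\partial Z_2$. Modulo this ideal, $P$ is therefore the iterated commutator $[\dots[[Z_1,Z_2],Z_2],\dots,Z_2]$. So $P$ takes the value 1 on the composition $[1,2,\dots,2]$ of weight $2N-1$. In $N$ variables this composition is thus not a polynomial in elements of lower weight. ∎

For comparison, the bound recorded in [13] is $N(N+1)/2$.

**Acknowledgement.** Lemma 1.10 is modelled on Lazard elimination, and definition 1.7 on Hall sets; see [14]. Hall sets of rooted trees were used for the shuffle algebra in characteristic zero by Murua [12]. Dividing by a gcd is an idea of [3, 7, 8], and coprime pairs play a related role on the dual side in the isobaric decompositions of [9].

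The recursion (1.6) for ordinary trees is in Zhao [15]. That forests span *QSymm* is due to Zhao and Hoffman, see [10], and linear $\mathbf Z$-bases consisting of poset generating functions appear in [2]. What is added here is the selection of trees that generate freely over the integers.

I recall the failure of *ESL* being attributed to C. Reutenauer, but I know of no printed counterexample.
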